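\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand*{\lon}{\mskip1mu{:}\mskip1mu}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Hent}{\mathbf{H}_N^{\mathrm{ent}}}
\newcommand{\Hpoly}{\math{}bf{H}_N}
\renewcommand{\Hpoly}{\mathbf{H}_N}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\title{The Failure of Duality in the Entropy Region is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
Kaced showed that the dual of an entropic polymatroid need not be almost
entropic. We show that duality can create every possible obstruction. For each
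$n$ we embed the whole cone of polymatroids on $n$ elements linearly into the
entropy region of $n+4$ variables, so that the image of $f$ has an almost
entropic dual if and only if $f$ is almost entropic. The number of variables is
optimal up to an additive constant. It follows that no algorithm decides
whether the dual of an almost entropic matroid is almost entropic. We also show
that, from five variables on, the conditional independence structures of almost
entropic points are not closed under duality.
\end{abstract}

\section{Introduction}

Fix a set $N$ of size $n$. Random variables $(X_i)_{i\in N}$ with finite ranges
determine the set function $J\mapsto H(X_J)$, their \emph{entropic vector}. The
closure $\cl(\Hent)$ of the set of these vectors is a convex cone \cite{ZY97}.
It is called the \emph{entropy region}, and its points are \emph{almost
entropic}. Each of them is a polymatroid \cite{fujishige}: a non-decreasing
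submodular function that vanishes on the empty set. The polymatroids form a
polyhedral cone $\Hpoly$, which is strictly larger than the entropy region when
$n\ge4$ \cite{ZY98}.

The dual of a polymatroid $f$ is the polymatroid
\begin{equation}\label{eq:dual}
 f^\perp(J)=f(N\setminus J)-f(N)+\sum_{j\in J}f(j).
\end{equation}
Answering a question of Mat\'u\v{s} \cite{matus-asc}, Kaced \cite{kaced} proved
that the entropy region is not closed under this operation for $n\ge5$. His
example violates the dual of the MMRV inequality \cite{MMRV}. Csirmaz
\cite{csirmaz-dual} carried the result over to almost ideal secret sharing. Wu,
Liu and Kang settled $n=4$ with a distribution whose dual violates the
Zhang--Yeung inequality; it is reproduced and checked exactly in
\cite[Remark~1]{sun}. Larson and Le \cite{larson-le} found an algebraic matroid
whose dual is not algebraic.

Each of these results exhibits one particular obstruction. They leave open the
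possibility that duality destroys only a few kinds of constraints, and that one
can recognize when this happens.

\begin{question}
How complicated can the reason be for which the dual of an almost entropic
polymatroid fails to be almost entropic?
\end{question}

We show that it can be as complicated as the entropy region itself.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $n\ge1$ there is an injective linear map $\Phi$, from set functions
on $n$ elements to set functions on $n+4$ elements, such that for every
polymatroid $f$:
\begin{enumerate}
\item $\Phi(f)$ is almost entropic;
\item $\Phi(f)^\perp$ is almost entropic if and only if $f$ is.
\end{enumerate}
The coefficients of $\Phi$ are integers computable from $n$.
\end{theorem}

Thus the entropy region contains a linear copy of $\Hpoly$ in which the points
with an almost entropic dual form exactly a copy of $\cl(\Hent)$. Every
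non-Shannon inequality in $n$ variables, known or not, causes a failure of
duality in $n+4$ variables. No linear map with the second property can use
fewer than $n-3$ variables (Proposition~\ref{prop:optimal}).

The basic ingredient of the proof also strengthens Kaced's theorem on its whole
range. The \emph{conditional independence structure} of a polymatroid is the
list of its vanishing conditional mutual informations $I(i\lon j|K)$.

\begin{theorem}\label{thm:ci}
For $n\ge5$ there is an entropic vector $h$ such that no almost entropic
polymatroid has the conditional independence structure of $h^\perp$.
\end{theorem}

Section~\ref{sec:prelim} collects the tools and proves Theorem~\ref{thm:ci}.
Section~\ref{sec:main} proves the main theorem and derives its consequences.

\section{Preliminaries and Properties}\label{sec:prelim}

Set functions are real and vanish on the empty set. Juxtaposition denotes
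union, and entropies are measured in bits. For a set function $g$ on a ground
set $M$ we write $g(S|K)=g(SK)-g(K)$ and
\[ I_g(S\lon T|K)=g(SK)+g(TK)-g(K)-g(STK). \]
A set function is \emph{modular} if $g(J)=\sum_{j\in J}g(j)$ for all $J$. We
write $g\equiv g'$ when $g-g'$ is modular.

\subsection{Duality and modular functions}

Formula \eqref{eq:dual} defines a linear map on all set functions, and this map
sends modular functions to zero. Direct expansion gives
\begin{equation}\label{eq:bidual}
 g^{\perp\perp}(J)=g(J)-\sum_{j\in J}g(j|M\setminus j)
\end{equation}
and, for disjoint $S,T,K$,
\begin{equation}\label{eq:swap}
 I_{g^\perp}(S\lon T|K)=I_g(S\lon T|M\setminus STK).
\end{equation}

We use the following known facts.

\begin{proposition}\label{prop:known}
Let $g$ be almost entropic on $M$.
\begin{enumerate}
\item Restrictions of $g$, and contractions $J\mapsto g(J|K)$, are almost
entropic \cite{matus-twocon}.
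\item (Tightening \cite{matus-csirmaz}.) The polymatroid $g^{\perp\perp}$ is
almost entropic.
\item (Ahlswede--K\"orner lemma \cite{MMRV}, in the form of
\cite[Section~IV]{csirmaz-stab}.) For distinct $c,d,e\in M$ there is an almost
entropic extension of $g$ by an element $x$ such that $g(x|cd)=0$ and
$g(S|x)=g(S|e)$ for all $S\subseteq\{c,d\}$.
\end{enumerate}
\end{proposition}

By \eqref{eq:bidual}, a polymatroid $g$ is the sum of $g^{\perp\perp}$ and a
non-negative modular function. Such modular functions are entropic, so
tightening gives the next statement.

\begin{lemma}\label{lem:mod}
If $g\equiv g'$ are polymatroids and one of them is almost entropic, then so is
the other.
\end{lemma}

\subsection{Polymatroids from vector spaces}

We call a polymatroid \emph{linear} if it is the entropic vector of tuples of
$\mathbb{F}_2$-linear functions of independent uniform bits. The dual of a
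linear polymatroid is linear \cite{padro}. Put
\[ \cD_M=\{g : g^\perp \text{ is almost entropic}\}. \]
This is a convex cone of set functions on $M$. It contains all modular
functions and all linear polymatroids. By tightening, it also contains
$h^\perp$ for every entropic vector $h$.

For non-empty $T$ define
\begin{gather*}
 u_T(J)=[J\cap T\ne\varnothing],\qquad v_T(J)=[T\subseteq J],\\
 p_T(J)=|J\cap T|-v_T(J),
\end{gather*}
where a bracket is $1$ or $0$ according to the truth of its content. The
polymatroid $u_T$ comes from one bit shared by the elements of $T$. The
polymatroid $p_T$ comes from uniform bits on $T$ constrained to have even
parity. Both are linear. We write $u_i$ for the modular function $u_{\{i\}}$.

By M\"obius inversion and inclusion--exclusion, each of the families $(v_T)$
and $(u_T)$ is a basis of the space of set functions. Hence every $g$ has a
unique expansion $g\equiv\sum_{|T|\ge2}w_Tp_T$. For disjoint $S,S',K$,
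\begin{equation}\label{eq:coord}
 I_g(S\lon S'|K)=\sum_T w_T,
\end{equation}
where $T$ runs over the subsets of $SS'K$ that meet both $S$ and $S'$.

\subsection{A twisted distribution}

Let $A,B,C,D$ be bits with the following joint distribution.
\[
\begin{array}{c|c|c|c|c}
A&B&C&D&\mathrm{Prob}\\ \hline
0&0&0&0&2/12\\
0&0&0&1&1/12\\
0&0&1&0&1/12\\
0&0&1&1&2/12\\
0&1&0&1&3/12\\
1&0&1&0&3/12
\end{array}
\]
On the events $A=0$, $B=0$ and $A=B=0$, the weights of $(C,D)$ form the
respective matrices
\[
\begin{pmatrix}2&4\\1&2\end{pmatrix},\qquad
\begin{pmatrix}2&1\\4&2\end{pmatrix},\qquad
\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
The first two have rank one and the third does not. If $A=1$ or $B=1$, then
$(C,D)$ is constant. Moreover, $C=0$ forces $A=0$, and $C=1$ forces $B=0$.
Therefore
\begin{equation}\label{eq:base}
\begin{gathered}
 I(C\lon D|A)=I(C\lon D|B)=I(A\lon B|CD)=0,\\
 \kappa:=I(C\lon D|AB)>0 .
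\end{gathered}
\end{equation}
This pattern violates Ingleton's inequality. Examples of this kind go back to
Mat\'u\v{s} and Studen\'y \cite{matus-studeny}. As in Kaced's example, we place
the violation under conditioning on a fifth variable. The next lemma does so
without any error term.

Let $E$ be a uniform bit independent of $(A,B,C,D)$. For a bit $P$, let
$\widetilde P$ be the pair $(P,\,P\cdot E)$.

\begin{lemma}[Twisting]\label{lem:twist}
Let $(P,Q,U,V)$ be either $(A,B,C,D)$ or $(B,D,A,C)$.
\begin{enumerate}
\item Given $(\widetilde P,\widetilde Q)$, the variables $U\oplus E$, $V$ and
$E$ are pairwise independent.
\item Given $E$, the tuple $(\widetilde P,\widetilde Q,U\oplus E,V)$ is a
coordinatewise relabelling of $(P,Q,U,V)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The second claim is immediate. In both cases the table shows that $U$ is
uniform given $P=Q=0$, and constant given any other value of $(P,Q)$. If
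$(P,Q)\ne(0,0)$, then $(\widetilde P,\widetilde Q)$ determines both $E$ and
$U\oplus E$, and the first claim is trivial. If $P=Q=0$, then $E$ remains
uniform and independent of $(U,V)$. So $V$ is independent of $E$ and of
$U\oplus E$. Since $U$ is uniform, $U\oplus E$ is also independent of $E$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ci}]
Place $\widetilde A,\widetilde B,C\oplus E,D,E$ at five elements $a,b,c,d,e$,
and constants at the other elements. Let $h$ be the entropic vector. The MMRV
inequality \cite{MMRV} states that every almost entropic point satisfies
\begin{multline*}
 I(c\lon d)\le I(c\lon d|a)+I(c\lon d|b)+I(a\lon b)\\
 +I(c\lon d|e)+I(c\lon e|d)+I(d\lon e|c).
\end{multline*}
We evaluate the terms at $h^\perp$ with \eqref{eq:swap}. By
Lemma~\ref{lem:twist}(1), the last three vanish. By Lemma~\ref{lem:twist}(2),
the first three terms on the right are $I(C\lon D|B)$, $I(C\lon D|A)$ and
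$I(A\lon B|CD)$, so they vanish too. The left side is $\kappa>0$. No almost
entropic point can have this pattern of zero and non-zero terms.
\end{IEEEproof}

\section{Main result}\label{sec:main}

From now on $M=N\cup\{c,d,e,z\}$, with four new elements. To a set function
$g$ on $M$ we attach three set functions on $N$:
\begin{align*}
 L_g(J)&=I_g(c\lon d)-I_g(c\lon d|J),\\
 R_g(J)&=I_g(d\lon J|z),\\
 \Psi_g(J)&=g(J)-L_g(J).
\end{align*}
All three depend linearly on $g$. Let $\cV$ be the vector space of all $g$ that
satisfy
\begin{gather}
 I_g(c\lon d|e)=I_g(c\lon e|d)=I_g(d\lon e|c)=I_g(c\lon z)=0,\label{eq:C1}\\
 L_g=R_g.\label{eq:C2}
\end{gather}

For an almost entropic $g$, the first three equations of \eqref{eq:C1} yield a
common information of $c$ and $d$, as in \cite{MMRV}. We shall see that
$\Psi_g$ is the result of conditioning on it. For the dual of an almost
entropic point there need be no such variable, and $\Psi_g$ turns out to be
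arbitrary up to a modular function.

\begin{lemma}[Decoding]\label{lem:decode}
If $g\in\cV$ is almost entropic, then $\Psi_g$ is almost entropic.
\end{lemma}
\begin{IEEEproof}
Extend $g$ by an element $x$ as in Proposition~\ref{prop:known}(3). Then
$I_g(x\lon S)=I_g(e\lon S)$ for $S\subseteq\{c,d\}$, and so
\[ g(x|c)=I_g(x\lon d|c)=I_g(e\lon d|c)=0. \]
Likewise $g(x|d)=0$. Also $I_g(c\lon d|x)=I_g(c\lon d|e)=0$, hence
$g(x)=I_g(c\lon d)$.

Let $J\subseteq N$. Since $x$ is determined by $c$ and by $d$, we have
$g(x|J)\le I_g(c\lon d|J)$. This says that $I_g(x\lon J)\ge L_g(J)$. In the
other direction,
\begin{align*}
 I_g(x\lon J)&\le I_g(x\lon z)+I_g(x\lon J|z)\\
 &\le I_g(c\lon z)+I_g(d\lon J|z)=R_g(J).
\end{align*}
By \eqref{eq:C2} the two bounds agree. Thus $\Psi_g(J)=g(J|x)$, which is almost
entropic by Proposition~\ref{prop:known}(1).
\end{IEEEproof}

\begin{lemma}[Encoding]\label{lem:encode}
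For every set function $f$ on $N$ there is $g\in\cV\cap\cD_M$ with
$\Psi_g\equiv f$.
\end{lemma}
\begin{IEEEproof}
Let $\cK$ be the convex cone of those $g\in\cD_M$ that satisfy \eqref{eq:C1},
and write $\Delta_g=L_g-R_g$. We describe distributions by listing the
variables placed at elements of $M$. Unlisted elements carry constants.

\emph{Step 1: every set function on $N$ equals $\Delta_g$ for some $g\in\cK$
with $\Psi_g\equiv0$.}

Fix $i\in N$ and place
\[ A\oplus E,\quad C,\quad E,\quad \widetilde B,\quad \widetilde D
 \qquad\text{at}\qquad c,\ d,\ e,\ z,\ i. \]
Let $h$ be the entropic vector and put $g=h^\perp\in\cD_M$. We use
\eqref{eq:swap} and the second case of Lemma~\ref{lem:twist}. The first three
terms of \eqref{eq:C1} vanish by part (1) of that lemma. By part (2),
$I_g(c\lon z)=I(A\lon B|CD)=0$. So $g\in\cK$.

If $i\notin J$, then $L_g(J)=R_g(J)=0$. If $i\in J$, the chain rule and
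\eqref{eq:base} give
\begin{align*}
 L_g(J)&=I(A\lon C|BD)-I(A\lon C|B)\\
       &=I(C\lon D|AB)-I(C\lon D|B)=\kappa,\\
 R_g(J)&=I(C\lon D|A)=0 .
\end{align*}
Hence $\Delta_g=\kappa u_i$. For $J\subseteq N$, the value $g(J)$ depends only
on whether $i\in J$. So $\Psi_g\equiv0$.

Next fix a non-empty $T\subseteq N$, and place independent uniform bits $Y_j$
at the elements $j\in T$. Let $\sigma$ be their sum modulo $2$. We complete
this in two ways, leaving $c$ and $e$ constant. In both cases the entropic
vector $g$ itself is linear, lies in $\cK$, and has $L_g=0$ and
$\Psi_g\equiv0$.
\begin{itemize}
\item With $\sigma$ at $d$, we get $\Delta_g=-v_T$.
\item With $(Y_j)_{j\in T}$ at $d$ and $\sigma$ at $z$, we get
$\Delta_g=-p_T=v_T-\sum_{j\in T}u_j$.
\end{itemize}
Non-negative combinations of these functions and of the $\kappa u_i$ include
both $v_T$ and $-v_T$ for every $T$. Since the $v_T$ form a basis, Step~1
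follows.

\emph{Step 2: every set function on $N$ is congruent to $\Psi_g$ for some
$g\in\cK$.}

The set functions congruent to some $\Psi_g$ with $g\in\cK$ form a convex cone.
It suffices to show that this cone contains $u_T$ and $-u_T$ for every
non-empty $T\subseteq N$. For $u_T$, take $g=u_T$ viewed on $M$. For $-u_T$ we
use induction on $|T|$. The case $|T|=1$ is trivial, as $u_T$ is then modular.

Let $|T|\ge2$, pick $i\in T$ and put $T'=T\setminus i$. Place
\[ C\oplus E,\quad D,\quad E,\quad \widetilde A
 \qquad\text{at}\qquad c,\ d,\ e,\ i. \]
At the elements of $T'$ place additive shares of $\widetilde B$: vectors of
$\mathbb{F}_2^2$ drawn uniformly, with fresh randomness, subject to having sum
$\widetilde B$. Any proper subfamily of the shares is independent of
$(A,B,C,D,E)$. The whole family determines $\widetilde B$ and carries no other
information about these variables.

Let $h$ be the entropic vector and put $g=h^\perp$. By \eqref{eq:swap} and the
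first case of Lemma~\ref{lem:twist}, the first three terms of \eqref{eq:C1}
vanish. The fourth vanishes because $z$ is constant. So $g\in\cK$.

Put $\alpha=I(C\lon D)\ge0$. The quantity
$I_g(c\lon d|J)=I_h(c\lon d|e,N\setminus J)$ equals
\[
\begin{array}{ll}
 I(C\lon D|AB)=\kappa & \text{if } J\cap T=\varnothing,\\
 I(C\lon D|B)=0 & \text{if } J\cap T=\{i\},\\
 I(C\lon D|A)=0 & \text{if } i\notin J \text{ and } J\cap T'\ne\varnothing,\\
 \alpha & \text{if } i\in J \text{ and } J\cap T'\ne\varnothing.
\end{array}
\]
Therefore
\[ L_g=(\kappa+\alpha)u_T-\alpha u_i-\alpha u_{T'}. \]

By \eqref{eq:dual}, the restriction of $g$ to $N$ is congruent to
$J\mapsto h(N\setminus J|cde)-h(N|cde)$. Given $(C,D,E)$, the variable
$\widetilde A$ is independent of the shares, because $I(A\lon B|CD)=0$. So this
function is the sum of a function of $J\cap\{i\}$ and a function of
$J\cap T'$. The former is modular. The latter is a linear combination of the
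$u_S$ with $S\subseteq T'$. Hence
\[ \Psi_g\equiv-(\kappa+\alpha)u_T
   +\sum_{\varnothing\ne S\subseteq T'}\lambda_Su_S \]
for some real numbers $\lambda_S$. By induction the cone contains both signs of
each $u_S$ in this sum. We can thus cancel the sum and obtain $-u_T$.

\emph{Step 3.} By Step~2, choose $g_1\in\cK$ with $\Psi_{g_1}\equiv f$. By
Step~1, choose $g_2\in\cK$ with $\Psi_{g_2}\equiv0$ and
$\Delta_{g_2}=-\Delta_{g_1}$. Then $g=g_1+g_2$ is as required.
\end{IEEEproof}

These two lemmas already give a failure of duality for each polymatroid $f$
that is not almost entropic. To obtain an equivalence, we must control the part
of $g$ that $\Psi$ does not see. Let
\[ \cV_0=\{g\in\cV:\Psi_g\equiv0\}. \]

\begin{lemma}[Padding]\label{lem:pad}
There is a linear polymatroid $q\in\cV_0$ such that, for every $g\in\cV_0$, we
have $g+tq\in\cD_M$ for all large enough $t$.
\end{lemma}
\begin{IEEEproof}
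Let $\cT$ consist of the sets $cd$, $ce$, $de$, $cde$, $cz$, the sets $cdT$,
$dT$, $dzT$ for non-empty $T\subseteq N$, and the subsets of $N$ with at least
two elements. Consider the following conditions on $g\equiv\sum w_Sp_S$:
\begin{equation}\label{eq:zero}
\begin{gathered}
 \text{\eqref{eq:C1} holds},\qquad g\text{ is modular on }N,\\
 I_g(c\lon d|J)=I_g(d\lon J)=I_g(d\lon J|z)=0\quad(J\subseteq N).
\end{gathered}
\end{equation}
By \eqref{eq:coord}, the four terms of \eqref{eq:C1} are $w_{cd}+w_{cde}$,
$w_{ce}+w_{cde}$, $w_{de}+w_{cde}$ and $w_{cz}$. Moreover
\begin{align*}
 I_g(c\lon d|J)&=\textstyle\sum_{T\subseteq J}w_{cdT},\\
 I_g(d\lon J)&=\textstyle\sum_{\varnothing\ne T\subseteq J}w_{dT},\\
 I_g(d\lon J|z)&=\textstyle\sum_{\varnothing\ne T\subseteq J}(w_{dT}+w_{dzT}).
\end{align*}
So \eqref{eq:zero} holds exactly when $w_S=0$ for all $S\in\cT$. It also
implies $g\in\cV_0$.

The following linear polymatroids belong to $\cV_0$.
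\begin{enumerate}
\item[(a)] The $p_S$ with $|S|\ge2$ and $S\notin\cT$. They satisfy
\eqref{eq:zero}.
\item[(b)] The $u_{cdeT}$ with $\varnothing\ne T\subseteq N$. Here $L_g$,
$R_g$ and the restriction of $g$ to $N$ all equal $u_T$.
\item[(c)] The polymatroid $u_{cde}$. Here $L_g=R_g=0$ and $I_g(c\lon d)=1$.
\item[(d)] For $\varnothing\ne T\subseteq N$, independent uniform bits on $T$
with their sum modulo $2$ placed at both $d$ and $z$. Here $L_g=R_g=0$,
$I_g(c\lon d)=0$ and $I_g(d\lon J)=v_T(J)$.
\end{enumerate}

We claim that, together with the modular functions, they span $\cV_0$. Take
$g\in\cV_0$. Subtract a combination of (b) to make $R_g=0$. Then subtract a
multiple of (c) to make $I_g(c\lon d)=0$. Finally subtract a combination of (d)
to make $I_g(d\lon J)=0$ for all $J\subseteq N$. No step undoes an earlier one.
The result lies in $\cV_0$, so it has $L_g=R_g=0$ and is modular on $N$. It
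therefore satisfies \eqref{eq:zero}, and is congruent to a combination of (a).

Let $q$ be the sum of all the polymatroids (a)--(d). For $g\in\cV_0$ and large
$t$, the function $g+tq$ is congruent to a non-negative combination of linear
polymatroids. It thus lies in $\cD_M$.
\end{IEEEproof}

We can now assemble the map $\Phi$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For a set function $f$ on $N$, define $\hat f$ on $M$ by
$\hat f(J)=f(J\cap N)$. Then $\hat f\in\cV$ and $\Psi_{\hat f}=f$. For a
positive integer $t$, to be chosen below, put
\[ G_f=\hat f+t\,f(N)\,q,\qquad
 \Phi(f)=G_f^\perp+\sum_{i\in N}f(i)\,u_i . \]
Both are linear in $f$, with integer coefficients. Also $G_f\in\cV$ and
$\Psi_{G_f}\equiv f$.

\emph{First property.} Let $f$ be a non-zero polymatroid, so that $f(N)>0$.
Take $g$ from Lemma~\ref{lem:encode}. Then $\hat f-g\in\cV_0$, and by
Lemma~\ref{lem:pad}
\[ G_f=g+\bigl(\hat f-g+t\,f(N)\,q\bigr)\in\cD_M \]
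for all large $t$. Choose one $t$ that works for a generator of each of the
finitely many extreme rays of $\Hpoly$. Since $G_f$ is linear in $f$ and
$\cD_M$ is a convex cone, this $t$ works for every polymatroid. Hence
$G_f^\perp$ is almost entropic, and so is $\Phi(f)$.

\emph{Second property.} The polymatroids $\Phi(f)^\perp=G_f^{\perp\perp}$ and
$G_f$ are congruent. By Lemma~\ref{lem:mod} it suffices to consider $G_f$. If
$f$ is almost entropic, then $G_f$ is a sum of two almost entropic points.
Conversely, suppose that $G_f$ is almost entropic. By Lemma~\ref{lem:decode} so
is $\Psi_{G_f}$. As $\Psi_{G_f}\equiv f$, Lemma~\ref{lem:mod} shows that $f$ is
almost entropic.

\emph{Injectivity.} Suppose $\Phi(f)=0$ for a set function $f$. Taking duals
gives $G_f^{\perp\perp}=0$. So $G_f$ is modular, and hence $f\equiv\Psi_{G_f}$
is modular. Then $G_f^\perp=0$, so every $f(i)$ is zero and $f=0$.

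\emph{Computability.} Integer generators of the extreme rays of $\Hpoly$ can be
listed by linear algebra. The proof of Lemma~\ref{lem:encode} builds $g$ from
entropies of explicit rational distributions. It uses sums, products, positive
and negative parts, and divisions by $\kappa$ and $\kappa+\alpha$. So $g$ can
be computed to any precision. The same holds for the coefficients of $\hat f-g$
on the polymatroids (a)--(d), found by the subtractions in
Lemma~\ref{lem:pad}. Any positive integer that bounds their absolute values,
for all the generators $f$, is a valid $t$.
\end{IEEEproof}

The number of variables cannot be reduced by more than a constant, even if
injectivity and the first property are dropped.

\begin{proposition}\label{prop:optimal}
Let $n\ge4$, and let $\Phi$ be a linear map from set functions on $n$ elements
to set functions on $m$ elements. Suppose that a polymatroid $f$ is almost
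entropic if and only if $\Phi(f)^\perp$ is. Then $m\ge n-3$.
\end{proposition}
\begin{IEEEproof}
Write the Zhang--Yeung inequality \cite{ZY98}
\begin{multline*}
 2I(1\lon2|3)+I(1\lon3|2)+I(2\lon3|1)\\
 +I(1\lon2|4)+I(3\lon4)-I(1\lon2)\ge0
\end{multline*}
as $\sum_S\zeta_Sf(S)\ge0$, where $S\subseteq\{1,2,3,4\}$ and
$\zeta_\varnothing=0$. Expanding gives $\sum\zeta_S=0$ and $\sum|\zeta_S|=22$.
By contraction, almost entropic points satisfy $\sum_S\zeta_Sf(SK)\ge0$ for
each $K\subseteq N\setminus\{1,2,3,4\}$.

For each such $K$ put $\xi_K(SK)=-\frac14\sgn\zeta_S$, and let $\xi_K$ vanish
on all other sets. These $2^{n-4}$ functions have disjoint supports. If
$m\le n-4$, their images under $\Phi$ are linearly dependent. So $\Phi(\xi)=0$
for some $\xi=\sum\lambda_K\xi_K$ with $\max|\lambda_K|=\lambda_{K_0}=1$.

The entropic vector $f_0=\sum_{1\le|T|\le2}u_T$ has $I_{f_0}(i\lon j|K)=1$ and
$f_0(i|K)\ge1$ for all distinct $i,j\notin K$. Since $|\xi|\le1/4$, the sum
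$f_0+\xi$ is a polymatroid. The inequality for $K_0$ takes the value
$5-22/4<0$ on it, so it is not almost entropic. Yet $\Phi(f_0+\xi)=\Phi(f_0)$,
a contradiction.
\end{IEEEproof}

The main theorem transfers negative results about the entropy region to the
duality question. A matroid is almost entropic if its rank function is.

\begin{corollary}
No algorithm decides, given a matroid that is promised to be almost entropic,
whether its dual is almost entropic.
\end{corollary}
\begin{IEEEproof}
Yashfe \cite{yashfe} proved that it is undecidable whether a given
integer-valued set function $f$ is almost entropic. We may assume that $f$ is a
non-zero polymatroid. Compute the integer polymatroid $P=G_f^\perp$. It is
almost entropic, and $P^\perp=\Phi(f)^\perp$ is almost entropic exactly when
$f$ is. Being a dual, $P$ is tight: $P(j|M\setminus j)=0$ for all $j$.

Csirmaz \cite[Theorem~12]{csirmaz-dual} associates with each integer
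polymatroid $P$ an explicit matroid $\varphi(P)$, obtained by splitting
elements. It is almost entropic if and only if $P$ is, and
$\varphi(P)^\perp=\varphi(P^\perp)$ when $P$ is tight. So $\varphi(P)$
satisfies the promise, and its dual is almost entropic if and only if $f$ is.
\end{IEEEproof}

\begin{corollary}
The entropy region of eight variables contains a polyhedral cone in which the
points with an almost entropic dual form a set that is not semialgebraic.
\end{corollary}
\begin{IEEEproof}
Take $\Phi(\Hpoly)$ with $n=4$. The set in question is the injective linear
image of the entropy region of four variables. Takahashi proved that this
region is not semialgebraic; see \cite{csirmaz-rs} for a proof.
\end{IEEEproof}

\section{Discussion}

The entropy region lies between two cones that are closed under duality, the
cone of linear polymatroids and the cone of all polymatroids. Our theorem shows
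that there is no shortcut for deciding where the region itself behaves like
them. Recognizing which almost entropic points in $n+4$ variables have an
almost entropic dual is at least as hard as recognizing almost entropic points
in $n$ variables.

Two questions remain open. We do not know the least number of additional
variables in Theorem~\ref{thm:main}. For an injective map and $n\ge4$ it lies
between zero and four.

We also could not decide whether Theorem~\ref{thm:ci} holds for $n=4$, where
ordinary closure under duality is already known to fail. The difficulty we met
is that two of the conditional Ingleton inequalities are not known to hold or
to fail for almost entropic points \cite{boege}.

\end{document}
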